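# Universality of stability regions and the exact complexity of Arnold's stability problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which sets occur as the set of parameters for which a polynomial family of vector fields is stable. For Lyapunov stability they are the $F_{\sigma\delta}$ sets, and for asymptotic stability the $G_{\delta\sigma}$ sets. For global asymptotic stability, global exponential stability, and exponential stability on a ball they are the $G_\delta$, $F_\sigma$, and open sets. With rational coefficients one obtains exactly the effective versions of these classes. The five decision problems are therefore complete for $\Pi^0_3,\Sigma^0_3,\Pi^0_2,\Sigma^0_2,\Sigma^0_1$, the first two already for quadratic vector fields in a fixed dimension. In particular, no sound system of finite certificates for asymptotic stability is complete, even if certificates are checked with an oracle for the halting problem.

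## 1. Introduction

### 1.1 What was known

Arnold [4] and Ilyashenko [11] showed that stability of an equilibrium cannot be decided by algebraic or analytic conditions on Taylor coefficients. Arnold [5] then asked whether an algorithm decides it for polynomial fields with rational coefficients. He conjectured that none does, perhaps even in degree 2 (see the quotation in [13]).

Converse Lyapunov theory asks a weaker question: does every stable system have a finite certificate of stability?

- Peet and Papachristodoulou [16] gave sum-of-squares Lyapunov functions for exponential stability on bounded sets, with degree bounded in terms of the decay, overshoot and Lipschitz constants. They suggested that this property may be decidable. Zhao, Zhao and Gan [19] found the sharp exponential order of the degree.
- Polynomial Lyapunov functions do not suffice for asymptotic stability [2, 3, 14] or for global exponential stability [19].
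- Rational Lyapunov functions do suffice for asymptotic stability of homogeneous fields [1], so that property is recursively enumerable.

Undecidability was proved in 2026.

- Korda [13] proved that Lyapunov stability is undecidable. His supplement treats dimension 5, and also global asymptotic and global exponential stability.
- Shevchenko, Liu and Liu [17] proved that asymptotic stability of homogeneous cubic fields is $\Sigma^0_1$-complete in large dimension. They obtained undecidability of local and global asymptotic stability in every degree at least 3, and of Lyapunov stability for cubic fields.

These lower bounds are at the level of the halting problem. They leave open whether some richer class of certificates captures all asymptotically stable polynomial fields, as it does in the homogeneous case. They also leave open the true complexity of the problems, the quadratic case, and the possible shapes of stability regions.

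### 1.2 Results

Let $\dot x=f(x)$ be polynomial with $f(0)=0$. We consider five properties of the origin:

- **LS:** Lyapunov stability.
- **AS:** LS, and all solutions starting near $0$ tend to $0$.
- **GAS:** LS, and all solutions tend to $0$.
- **GES:** for some $K,\lambda>0$, all solutions satisfy $|x(t)|\le Ke^{-\lambda t}|x(0)|$ for $t\ge0$.
- **ESB:** the same estimate holds whenever $|x(0)|\le1$. This is the property studied in [16].

A *polynomial family* is a field $f_a(x)$, polynomial in $x$ and $a\in\mathbb R^k$, with $f_a(0)=0$. Its *locus* for a property is the set of $a$ for which $f_a$ has that property.

A subset of $\mathbb R^k$ is *effectively open*, or $\Sigma^0_1$, if it is the union of a recursively enumerable list of rational open boxes. The $\Pi^0_2$ and $\Sigma^0_3$ sets are the sets $\bigcap_nU_n$ and $\bigcup_m\bigcap_nU_{m,n}$, where the $U$'s are effectively open uniformly in their indices. Their complements are the $\Sigma^0_2$ and $\Pi^0_3$ sets. Dropping effectivity gives the Borel classes below.

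| Property | Borel class | Effective class |
|---|---|---|
| ESB | open | $\Sigma^0_1$ |
| GES | $F_\sigma$ | $\Sigma^0_2$ |
| GAS | $G_\delta$ | $\Pi^0_2$ |
| AS | $G_{\delta\sigma}$ | $\Sigma^0_3$ |
| LS | $F_{\sigma\delta}$ | $\Pi^0_3$ |

**Theorem A (universality).** *For each $k\ge1$ there are integers $d,N$ such that, for each row of the table and each $S\subseteq\mathbb R^k$, the following are equivalent.*

1. *$S$ is the locus of a polynomial family in some dimension.*
2. *$S$ belongs to the Borel class of that row.*
3. *$S$ is the locus of a polynomial family on $\mathbb R^{19}$ of degree at most $d$.*

*For AS and LS they are also equivalent to:*

4. *$S$ is the locus of a family on $\mathbb R^N$ of the form*
$$\dot x=(A_0+a_1A_1+\dots+a_kA_k)x+Q(x),\tag{1}$$
*where the $A_j$ are matrices and $Q$ is homogeneous quadratic.*

*The same equivalences hold for families with rational coefficients, with the effective class in place of the Borel class.*

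For example, there are one-parameter families (1) with rational coefficients that are AS exactly when $a$ is rational, or AS exactly when $a$ is transcendental, or LS exactly when $a$ is normal in base 10.

**Theorem B (exact complexity).** *For polynomial fields with rational coefficients, each of the five decision problems is many-one complete for the class in the last column. Completeness holds already in dimension 19 and bounded degree. For AS and LS it holds for quadratic fields in every sufficiently large fixed dimension.*

A *certificate system* for a property is a relation $\mathrm{Cert}(f,\pi)$ between rational polynomial fields and finite words, such that $\mathrm{Cert}(f,\pi)$ implies that $f$ has the property. Examples are sum-of-squares identities, semialgebraic Lyapunov functions, and proofs in a sound formal theory.

**Corollary C (limits of converse theorems).**

1. *Every certificate system for AS that is decidable with a halting oracle fails to certify some AS quadratic field. The same holds for LS, and for GAS with fields on $\mathbb R^{19}$ in place of quadratic fields.*
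2. *ESB is undecidable, and no computable function of the coefficients bounds the degree of the Lyapunov function of [16].*
3. *Some rational quadratic field is LS but has no computable modulus of stability $\varepsilon\mapsto\delta(\varepsilon)$.*
4. *Let $\psi:[0,\infty)\to(0,\infty)$ be computable with $\psi(t)\to0$. Some rational quadratic field is AS but satisfies no uniform bound $|x(t)|\le C\psi(t)$ on any neighbourhood of $0$.*

The ESB row lies at the same level as the results of [13, 17]. The main new points are the other four rows, the realization of every set in each class, and degree two. We do not improve Korda's dimension 5 for undecidability alone, and we do not reduce ESB, GES or GAS to degree two.

### 1.3 Method and notation

To realize an arbitrary set, a flow must read a real parameter to unlimited precision within a compact region. It must also behave correctly from every initial state.

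We build stack machines that work from arbitrary configurations (§3). We execute them *exactly*, as the monodromy of a linear differential equation whose independent variable is steered by a horseshoe (§4). Monodromy depends only on homotopy classes, so polynomial approximation introduces no error. One more variable stops every trajectory that does not follow a run of the machine (§5). We then couple the resulting flows to a radial variable (§6) and reduce the degree (§7).

We write $\langle v\rangle=(1+|v|^2)^{1/2}$ and $I=[0,1]$. A *rational polynomial* is a polynomial with rational coefficients.

## 2. Upper bounds

**Lemma 1.** *Every locus belongs to the Borel class in the table. It belongs to the effective class if the family has rational coefficients.*

*Proof.* By continuous dependence, the following conditions on $a$ are open:

- some solution with $|x(0)|<\delta$ reaches $|x|>\varepsilon$;
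- some solution violates $|x(t)|\le Ke^{-\lambda t}|x(0)|$;
- all solutions with $|x(0)|\le R$ exist on $[0,T_2]$ and lie in a given open ellipsoid during $[T_1,T_2]$.

For rational data these conditions are uniformly effectively open. This follows from the computability of solutions on compact subintervals of their interval of existence [9], together with compactness for the third condition. Below, all quantified constants are positive rationals.

LS says that for every $\varepsilon$ there is a $\delta$ for which the first condition fails. GES says that the second fails for some $K,\lambda$. This gives $\Pi^0_3$ and $\Sigma^0_2$.

For $\varepsilon<R$, let $A(R,\varepsilon)$ say that for some $T$, all solutions with $|x(0)|\le R$ exist on $[0,2T]$ and satisfy $|x|<\varepsilon$ on $[T,2T]$. Iterating the time-$T$ map then gives $|x(t)|<\varepsilon$ for all $t\ge T$. Uniform attraction of a ball implies LS, by continuous dependence. Conversely, an AS equilibrium attracts compact subsets of its basin uniformly. Hence
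$$\text{AS}\iff\exists R\ \forall\varepsilon<R\ A(R,\varepsilon),\qquad \text{GAS}\iff\forall R\ \forall\varepsilon<R\ A(R,\varepsilon).$$

Finally, ESB holds if and only if there are $T$ and a rational matrix $P\succ0$ such that

- $P\,Df_a+Df_a^{\mathsf T}P\prec0$ on $\{x^{\mathsf T}Px\le1\}$, and
- the time-$T$ map sends the closed unit ball into $\{x^{\mathsf T}Px<1\}$.

These conditions give exponential decay in the ellipsoid and a Lipschitz bound up to time $T$. They are necessary because ESB makes $Df_a(0)$ Hurwitz. Both are open conditions on $a$, and effectively so for rational families. ∎

## 3. Machines that work from every configuration

A *machine* is a finite directed multigraph together with an alphabet $\{0,\dots,L-1\}$. Some edges may be *marked*. A *configuration* consists of a vertex, five stacks (infinite words), and a real number $x$. Given a parameter $p\in I^k$, each edge carries one of the following instructions:

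- do nothing;
- push a specified symbol on a specified stack;
- pop a specified symbol from a specified stack, which is possible only if that symbol is on top;
- replace $x$ by $x\pm(p_j-\nu)$, for a specified sign, index $j$, and $\nu\in\{0,1\}$.

Every instruction has an inverse. A *run* is a finite or infinite sequence of configurations, each obtained from the preceding one by executing an outgoing edge. **A run may begin in any configuration.** It is *tight* if $x\in[0,1]$ throughout, and *loose* if $x\in[-1,2]$ throughout.

Fix an effectively open set $U\subseteq\mathbb R^k$.

**Lemma 2 (tester).** *There is a machine $\mathsf T$ using only stacks 1 and 2, with a vertex* start *and a terminal vertex* halt, *such that for every $p\in I^k$ the runs beginning at* start *satisfy the following.*

(a) *Every finite tight run not ending at* halt *has a tight extension.*

(b) *If $p\notin U$, no loose run reaches* halt.

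(c) *If $p\in U$, all loose runs have length at most some $\ell(p)<\infty$.*

*Proof.* The machine pushes a marker on each of its two stacks. It uses the space above the markers as a Turing tape and never looks below them. It then performs stages $n=1,2,\dots$.

At stage $n$, for each $j$ in turn, it executes $n$ instructions $x\leftarrow x+p_j-\nu$. Each $\nu\in\{0,1\}$ is chosen freely, and the number $m_j$ of choices $\nu=1$ is recorded. These are its only nondeterministic choices. It halts if the box
$$\prod_j\Big[\frac{m_j-3}{n},\frac{m_j+3}{n}\Big]$$
lies in one of the boxes of $U$ enumerated within $n$ steps.

If $x\in[0,1]$, some choice of $\nu$ keeps $x$ in $[0,1]$. This gives (a). In a loose run $|np_j-m_j|\le3$, so the displayed box contains $p$. This gives (b). The box has side $6/n$, so for $p\in U$ the test succeeds by a stage depending only on $p$. There are finitely many sequences of choices up to that stage, which gives (c). ∎

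**Lemma 3 (counting machine).** *There is a machine with the following properties for $p\in I^k$. If $p\in U$, some infinite tight run uses marked edges infinitely often. If $p\notin U$, every loose run uses a marked edge at most once.*

*Proof.* Add to $\mathsf T$ one marked edge from *halt* to *start*. The first claim follows from (a) and (c). Between two uses of the marked edge there is a run from *start* to *halt*, so the second follows from (b). ∎

Counting restarts is also a device of [13]. The next lemma uses Hooper's idea of recursive calls [10], which was applied to discrete-time stability in [7], together with Bennett's idea of undoing a computation [6].

**Lemma 4 (stopping machine).** *There is a machine with the following properties for $p\in I^k$. If $p\notin U$, it has an infinite tight run. If $p\in U$, the lengths of all its loose runs are bounded by a number depending only on $p$.*

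*Proof.* Stacks 4 and 5 hold tokens $\bullet$ and separators $\#$. For $\sigma\in\{4,5\}$ let $\bar\sigma$ be the other index. The machine implements the following recursive procedure $R(\sigma)$.

1. Push $\#$ on stack $\bar\sigma$. Set the simulated vertex of $\mathsf T$ to *start*.
2. While the top of stack $\sigma$ is $\bullet$: pop it; call $R(\bar\sigma)$; execute one edge $e$ of $\mathsf T$ from the simulated vertex; push the name $e$ on stack 3; push $\bullet$ on stack $\bar\sigma$.
3. While the top of stack $\bar\sigma$ is $\bullet$: pop it; pop an edge name from stack 3 and execute the inverse instruction; call $R(\bar\sigma)$; push $\bullet$ on stack $\sigma$.
4. Pop $\#$ from stack $\bar\sigma$ and return.

The index $\sigma$ and the simulated vertex are kept in the finite control. A call pushes the return address and the simulated vertex on stack 3, and exchanges $\sigma$ with $\bar\sigma$. A return pops this record and exchanges them again. The run ends if a required operation is impossible, in particular if a step from *halt* is required.

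The *budget* of a call is the number $n\le\infty$ of consecutive tokens on top of its stack $\sigma$ on entry. Induction on finite $n$ gives the following facts.

- A call with finite budget cannot last forever.
- Its subcalls have budgets $0,1,\dots,n-1$ in line 2, and $n-1,\dots,0$ in line 3.
- The steps of $\mathsf T$ in line 2 form a run from *start*, and line 3 undoes them.
- If the call returns, all stacks and $x$ are restored.

A call with infinite budget stays in line 2, and its subcalls have budgets $0,1,2,\dots$.

Let $p\notin U$. By (a), (b) and induction, each call with finite budget and $x\in[0,1]$ can be completed tightly. A call with infinite budget therefore has an infinite tight run.

Let $p\in U$, and suppose there is an infinite loose run. Every call *begun during this run* has budget at most $\ell=\ell(p)$, since otherwise it would execute $\ell+1$ steps of $\mathsf T$ from *start*. So every such call returns and restores the stacks and $x$.

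Let $C_0$ be the call in progress at the beginning of the run. Its data are arbitrary. The budgets of its successive subcalls increase by one in line 2 and decrease by one in line 3. They all lie in $\{0,\dots,\ell\}$, so $C_0$ returns. Control passes to a call $C_1$, just after a call instruction in line 2 or 3. By the same argument $C_1$ returns to a call $C_2$, and so on.

Let $n_i\le\infty$ be the number of tokens on top of the stack $\sigma$ of $C_i$ when $C_i$ returns. That stack is the stack $\bar\sigma$ of $C_{i+1}$. When $C_{i+1}$ finishes its current iteration, the top blocks of tokens on stacks 4 and 5 have total length at least $n_i+1$. Further iterations preserve this total, and line 3 moves all these tokens to stack $\sigma$. Hence $n_{i+1}\ge n_i+1$, and $n_i\ge i$.

If $n_i\ge1$, then $C_{i+1}$ makes another subcall, and the first such subcall has budget at least $n_i-1$. For $i=\ell+2$ this exceeds $\ell$, a contradiction.

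Thus there is no infinite loose run. The configurations with $x\in[-1,2]$ form a compact space, and the one-step relation is closed. Arbitrarily long loose runs would therefore yield an infinite one. ∎

## 4. Exact simulation by monodromy

**Proposition 5.** *For every machine there are a rational polynomial field $F(y,p)$ on $\mathbb R^{15}$, a rational polynomial $\omega(y,p)$, a compact set $\mathcal K\subset\mathbb R^{15}\times I^k$, a bounded relatively open neighbourhood $\mathcal O$ of $\mathcal K$, and a constant $B_0$, with the following properties for $p\in I^k$.*

(i) *If the machine has an infinite tight run, then $dy/d\tau=F(y,p)$ has a solution with $(y,p)\in\mathcal K$ for all $\tau\ge0$. If the run uses marked edges infinitely often, then $\int_0^\tau\omega\to\infty$ along this solution.*

(ii) *If a solution has $(y,p)\in\mathcal O$ on $[0,\tau]$, then the machine has a loose run with $n$ steps, $n_*$ of them marked, such that*
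$$\tau\le B_0(n+1),\qquad\Big|\int_0^\tau\omega-2\pi n_*\Big|\le B_0.$$

*Proof.* **Step 1: instructions as loops.** Let
$$\Omega=(\mathbb C\setminus\{0,1\})^5\times(\mathbb C\setminus\{0\})^{k+2},$$
with coordinates $\zeta_1,\dots,\zeta_5,\xi_0,\dots,\xi_k,\xi_*$ and base point $o=(\frac12,\dots,\frac12)$. Along paths in $\Omega$, transport *registers* $v_1,\dots,v_5\in\mathbb C$ and $v_0\in\mathbb R$ by
$$dv_l=\Big(\frac{\mathrm i\,v_l}{\zeta_l}+\frac1{\zeta_l-1}\Big)d\zeta_l,\qquad dv_0=\operatorname{Im}\Big(\frac{d\xi_0}{\xi_0}+\sum_{j=1}^kp_j\frac{d\xi_j}{\xi_j}\Big).\tag{2}$$
Transport is an affine bijection of the register space. It depends only on the homotopy class of the path with fixed endpoints.

The first equation has general solution $\zeta^{\mathrm i}\big(\text{const}+\int\zeta^{-\mathrm i}(\zeta-1)^{-1}d\zeta\big)$. A loop around $0$ therefore acts with linear part $e^{-2\pi}$. By the residue theorem, a loop around $1$ acts as a nonzero translation. In a suitable complex affine coordinate $\hat v_l$, these maps are $\hat v_l\mapsto e^{-2\pi}\hat v_l$ and $\hat v_l\mapsto\hat v_l+1$. With $x=v_0/2\pi$, loops in $\xi_0$ and $\xi_j$ add $1$ and $p_j$ to $x$.

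Choose a power $\mu<1/(4L)$ of $e^{-2\pi}$. As in the usual coding of tapes by Cantor sets [15], represent pushing a symbol $\beta$ by $\hat v_l\mapsto\mu\hat v_l+\beta$, and popping $\beta$ by the inverse map. Each edge $e$ then defines an affine map $g_e$ of the registers. It is the transport along a loop $\chi_e:[0,2\pi]\to\Omega$ based at $o$ and independent of $p$. Choose $\chi_e$ so that its $\xi_*$-component has winding number $1$ if $e$ is marked, and $0$ otherwise.

Define
$$\mathcal T=\{|\hat v_l|\le L\ \forall l,\ 0\le x\le1\},\qquad\mathcal L=\{|\hat v_l|<2L\ \forall l,\ -1<x<2\}.$$
Coding a stack $\beta_0\beta_1\dots$ by $\sum\beta_j\mu^j$ turns each tight run into an orbit of the maps $g_e$ in $\mathcal T$.

Conversely, suppose that a path in the graph has a register orbit in $\mathcal L$. On each stack, match pops with preceding pushes as one matches parentheses. Consider the first pop whose symbol $\beta'$ differs from the symbol $\beta$ of its matching push. The intervening operations on that stack cancel. So the register after the pop differs from the register before the push by $(\beta-\beta')/\mu$. This has modulus greater than $4L$, which is impossible in $\mathcal L$. All matched symbols therefore agree. Taking the unmatched pops as the top symbols of the initial stacks, we obtain a loose run along the path.

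**Step 2: a polynomial horseshoe.** There is a rational polynomial system
$$c'=\mathrm ic,\qquad u'=P(c,u),\qquad(c,u)\in\mathbb C\times\mathbb R^2=\mathbb R^4,\tag{3}$$
and there are disjoint compact sets $A_e\subset\mathbb R^2$, one for each edge, with two properties. Solutions from $\{1\}\times A_e$ exist on $[0,2\pi]$. For every sequence of edges $(e_n)_{n\ge0}$, some solution with $c(0)=1$ has $u(2\pi n)\in A_{e_n}$ for all $n$.

To obtain it, extend Smale's horseshoe to a compactly supported diffeomorphism of the plane isotopic to the identity. A suitable iterate has a hyperbolic set conjugate to a full shift with at least as many symbols as there are edges. This iterate is the time-$2\pi$ map of a smooth $2\pi$-periodic field. Approximate that field in $C^1$, on the unit circle times a large disc, by a rational polynomial $P$. The hyperbolic set persists with conjugate dynamics [12, §18.2]. Take the $A_e$ among its one-symbol cylinders.

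Write $\varphi_\theta$ for the flow of (3).

**Step 3: steering.** Choose $\kappa>0$ so that the $\kappa$-neighbourhood of every loop $\chi_e$ lies in $\Omega$. The rule
$$\varphi_\theta(1,u)\longmapsto\chi_e(\theta),\qquad u\in A_e,\quad 0\le\theta\le2\pi,$$
defines a continuous function on a compact subset of $\mathbb R^4$. Indeed, two different pairs $(\theta,u)$ can give the same point only if both have $\theta\in\{0,2\pi\}$, and then both values are $o$. By Weierstrass approximation there is a polynomial map $Z:\mathbb R^4\to\mathbb C^{k+7}$, with coefficients in $\mathbb Q(\mathrm i)$, such that
$$|Z(\varphi_\theta(c,u))-\chi_e(\theta)|<\kappa\qquad(0\le\theta\le2\pi)\tag{4}$$
for $(c,u)\in\{1\}\times A_e$. Existence on $[0,2\pi]$ and inequality (4) persist on disjoint open neighbourhoods $\tilde A_e$ of these sets in the section $\{c\in(0,\infty)\}$.

Let $y=(c,u,v_0,\dots,v_5)\in\mathbb R^{15}$. Substituting $(\zeta,\xi)=Z(c,u)$ in (2) and adjoining (3) gives a vector field $F^0$ on $\{Z\in\Omega\}$. Let $\omega^0$ be the derivative of $\arg\xi_*$ along it. Put
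$$\Delta=|\xi_*|^2\prod_{j=0}^k|\xi_j|^2\prod_{l=1}^5|\zeta_l(\zeta_l-1)|^2,\qquad F=\Delta F^0,\qquad\omega=\Delta\omega^0.$$
Then $F$ and $\omega$ are rational polynomials. Where $\Delta>0$, the field $F$ is a time change of $F^0$.

For $y$ in the section with $|Z-o|<\kappa$, define its *reading* $\rho(y)$ by transporting the registers along the straight segment from $Z$ to $o$. The reading is continuous in $(y,p)$. Suppose $y$ lies over $\tilde A_e$, and let $y^+$ be its next return to the section. By (4), the path traced by $Z$, closed up by the two segments, is homotopic to $\chi_e$. Hence, exactly,
$$\rho(y^+)=g_e(\rho(y)).\tag{5}$$
For the same reason, the integral of $\omega\,d\tau$ over any number of consecutive such returns is $2\pi$ times the number of marked edges used, plus an error of modulus at most $2\pi$. The error comes only from the first and last segments.

**Step 4: the sets $\mathcal K$ and $\mathcal O$.** Let $\mathcal K_0$ consist of the pairs $(y,p)$ with $c=1$ whose successive returns $y_0=y,y_1,\dots$ satisfy:

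- $y_n$ lies over $\{1\}\times A_{e_n}$, where $e_0e_1\dots$ is a path in the graph;
- $\rho(y_n)\in\mathcal T$ for all $n$.

This is a decreasing intersection of compact sets, and it is invariant under the return map. Let $\mathcal K$ be its flow-out under $F^0$ for times in $[0,2\pi]$. Then $\mathcal K$ is compact and forward invariant, lies in $\{c\Delta\ne0\}$, and meets the section in $\mathcal K_0$.

Given an infinite tight run, choose $u$ with the corresponding itinerary. Choose registers whose reading codes the initial configuration. By (5), this point is in $\mathcal K_0$. Together with the formula for the integral of $\omega$, this proves (i).

Let $\mathcal O_0$ consist of the pairs $(y,p)$ in the section such that $\rho(y)\in\mathcal L$, the point $y$ lies over some $\tilde A_e$, and $y^+$ lies over some $\tilde A_{e'}$ with $ee'$ a path. This set is relatively open and contains $\mathcal K_0$. The section is closed in $\{c\ne0\}$. We can therefore choose a bounded relatively open $\mathcal O\supseteq\mathcal K$, with closure in $\{c\Delta\ne0\}$, that meets the section only inside $\mathcal O_0$.

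In $\mathcal O$, the angle $\arg c$ increases at a rate bounded below, and $\omega$ is bounded. By (5) and Step 1, the successive crossings of the section by a solution in $\mathcal O$ give a loose run, possibly of length zero. The incomplete turns at the two ends contribute a bounded amount to $\tau$ and to $\int\omega$. This proves (ii). ∎

## 5. Controlling every initial state

**Proposition 6.** *Let $U\subseteq\mathbb R^k$ be effectively open. There are an integer $B\ge1$ and two rational polynomial systems*
$$\dot w=W(w,p),\qquad w=(y,s)\in\mathbb R^{15}\times\mathbb R,\quad p\in\mathbb R^k.$$
*In both, every solution exists for $t\ge0$ and satisfies*
$$\langle w(t)\rangle\le B\langle w(0)\rangle.\tag{6}$$

*The **stopping system** satisfies:*

- **(S1)** *If $p\in U$, every solution has $s(t)\to0$ and $\int_0^\infty s^2dt\le T(p)$, where $T(p)<\infty$ depends only on $p$.*
- **(S2)** *If $p\notin U$, some solution has $|w|\le B$ and $s^2\ge\frac12$ for all $t\ge0$.*

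*The **counting system** comes with a rational polynomial $\gamma(w,p)$. Writing $\Gamma(t)=\int_0^t\gamma$ along a solution, it satisfies:*

- **(C1)** *Always $\Gamma(t)\ge-B$.*
- **(C2)** *If $\Gamma(t)>B$, then $p\in U$ and $|w(t)|\le B$.*
- **(C3)** *If $p\in U$, some solution has $|w|\le B$ for all $t\ge0$, and $\Gamma(t)\to\infty$.*

*Proof.* First restrict $p$ to $I^k$. Apply Proposition 5 to the machine of Lemma 4 or of Lemma 3, respectively. Choose $\eta\in(0,1)$ so that all points of $\mathbb R^{15}\times I^k$ at distance less than $2\eta$ from $\mathcal K$ lie in $\mathcal O$. (Distance to the empty set is infinite.)

There is a rational polynomial $H(y,p)\ge0$ such that, on $\mathbb R^{15}\times I^k$,
$$H\le\tfrac12\ \text{ on }\mathcal K,\qquad H\ge1+\tfrac2\eta(1+|F|+|\omega|)\ \text{ where }\operatorname{dist}(\cdot,\mathcal K)\ge\eta.\tag{7}$$
To construct it, take an integer $R\ge1$ with $|y|\le R/2$ on $\mathcal K$. By Weierstrass approximation, take a rational polynomial $h$ with $|h|\le\frac12$ on $\mathcal K$, and $h\ge2$ on the compact set where $|y|\le2R$ and the distance is at least $\eta$. Put $H=h^{2m}+(|y|/R)^{2m}$. At distance at least $\eta$ we have $H\ge\max(2,|y|/R)^{2m}$, so (7) holds for large $m$.

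Define the system by
$$\dot y=s^2F,\qquad\dot s=\tfrac12s\big(1-s^4-H(1+s^4)\big),\qquad\gamma=s^2\omega.$$
Solutions with $s=0$ are stationary. For the others, put $z=s^2>0$ and $\tau=\int_0^tz\,dt$. Then
$$\frac{dy}{d\tau}=F,\qquad\frac{dz}{d\tau}=1-z^2-H(1+z^2),\qquad\Gamma=\int\omega\,d\tau.$$
In particular,
$$\frac{d}{d\tau}\arctan z\le1-H,\qquad z\le\max(1,z(0)),\qquad z\le\coth\tau.\tag{8}$$

**Claim.** *On any compact time interval, either $(y,p)$ stays in $\mathcal O$, or $\int(1+|F|+|\omega|)\,d\tau<\eta$ over the whole interval.*

Suppose $(y,p)\notin\mathcal O$ at some time. Its distance from $\mathcal K$ is then at least $2\eta$. Let $J$ be the maximal subinterval containing that time on which the distance is at least $\eta$. By (7) and (8),
$$\frac2\eta\int_J(1+|F|+|\omega|)\,d\tau\le\int_J(H-1)\,d\tau\le\frac\pi2<2.$$
So $y$ moves less than $\eta$ during $J$, and the distance exceeds $\eta$ throughout $J$. Thus $J$ is both closed and relatively open, and is the whole interval. This proves the claim.

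By the claim, either $(y(t),p)\in\mathcal O$ or $|y(t)-y(0)|<1$. With (8), this gives forward completeness and (6).

Along a solution $y(\tau)$ in $\mathcal K$, the interval $\frac12\le z\le1$ is forward invariant. Indeed, $dz/d\tau\ge\frac18$ at its left end and $dz/d\tau\le0$ at its right end. Hence Proposition 5(i) gives (S2) and (C3).

For (S1), the claim, Proposition 5(ii) and Lemma 4 bound $\tau=\int s^2dt$ in terms of $p$. Each solution is bounded, so $s^2$ is uniformly continuous and therefore tends to $0$.

For the counting system, the claim and Proposition 5(ii) give either $|\Gamma|<1$ or $|\Gamma-2\pi n_*|\le B_0$. This proves (C1). If $p\notin U$ then $n_*\le1$ by Lemma 3, so $\Gamma$ is uniformly bounded above. If $\tau(t)<1$, then $|\Gamma(t)|\le\max(1,\sup_{\mathcal O}|\omega|)$. If $\tau(t)\ge1$, then $(y(t),p)\in\mathcal O$ and $s^2\le\coth1$. This proves (C2) for large $B$.

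Finally we allow all $p\in\mathbb R^k$. Define
$$\iota(p)=\big(\langle p\rangle^{-2},\ \tfrac12+p_1\langle p\rangle^{-2},\dots,\tfrac12+p_k\langle p\rangle^{-2}\big)\in I^{k+1}.$$
The set $U'=\{q:\ q_0>0,\ ((q_j-\frac12)/q_0)_{j=1}^k\in U\}$ is effectively open, and $\iota(p)\in U'$ exactly when $p\in U$. Construct the systems for $U'$ and substitute $\iota(p)$. Multiply $W$ and $\gamma$ by a common power of $\langle p\rangle^2$ to clear denominators. This speeds up each solution by a constant factor at least $1$, and preserves all the assertions. ∎

From here on we use only Proposition 6, and we reuse the auxiliary letters of the earlier proofs.

## 6. Realizing the five classes

We show that every set $S\subseteq\mathbb R^k$ in one of the effective classes is the corresponding locus of a rational polynomial family in dimension at most 19.

We use a projective lift, similar to the one in [13]. For $X=(r,Y)$ with $r\ne0$, put $v=Y/r$, so that $|X|=|r|\langle v\rangle$. The *lift* of a polynomial system
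$$\dot v=V(v),\qquad\dot r=r\,g(r,v)$$
is the field
$$\dot X=r^{2D}\big(g(r,Y/r)\,X+(0,\ rV(Y/r))\big).\tag{9}$$
For large $D$ this field is polynomial, vanishes on $\{r=0\}$, and has no terms of degree below 3. It is homogeneous of degree $2D+1$ if $g$ does not depend on $r$.

On $\{r\ne0\}$ the lift has the same oriented orbits as the given system. Bounds on $|X|$, and convergence to $0$, can therefore be checked in the coordinates $(r,v)$ and in the original time.

### 6.1 Asymptotic and global asymptotic stability

A set is *effectively closed* if its complement is effectively open.

**Proposition 7.** *Let $E_1,E_2,\dots\subseteq\mathbb R^k$ be uniformly effectively closed. There is a rational polynomial family on $\mathbb R^{18}$, with no terms of degree below 3 in the state, which is*

- *LS for every $a$;*
- *GAS exactly when $a$ lies in none of the $E_i$;*
- *AS exactly when $a$ lies in only finitely many $E_i$.*

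*Proof.* Let $U\subseteq\mathbb R\times\mathbb R^k$ be the complement of
$$(\{0\}\times\mathbb R^k)\cup\bigcup_i(\{1/i\}\times E_i).$$
It is effectively open. Take its stopping system, with $p=(b,a)$, and treat $b$ as a state variable. With $v=(w,b)$, consider
$$\dot w=W(w,b,a),\qquad\dot b=0,\qquad\dot r=-rG,\qquad G=r^2\langle v\rangle^{2D+2}+b^2-Cs^2br.$$
Here $D\ge3$ is an integer with $2D>\deg W$, and $C$ is an integer greater than $2(2+B^2)^{D+1}+2$.

Form (9) with this same $D$. The first term of $G$ contributes $-|X|^{2D+2}X$. All other terms are polynomial and divisible by $r$. So in this case the lift equals $-|X|^{2D+2}X$ on the invariant hyperplane $\{r=0\}$, and solutions there decrease monotonically to $0$.

Now let $r\ne0$. At a point where $G<\frac12(r^2+b^2)$, we have
$$\langle v\rangle^{D+1}|br|\le\tfrac12\big(r^2\langle v\rangle^{2D+2}+b^2\big)<Cs^2|br|.$$
Since $s^2\le\langle v\rangle^2$ and $D\ge3$, this forces $s^2<C$, and then $r^2+b^2<2C^2|br|$. Put $\Lambda=2C^2$. We have shown that
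$$G\ge\tfrac12(r^2+b^2)\quad\text{unless}\quad|b|/\Lambda<|r|<\Lambda|b|.\tag{10}$$
Thus $|r|$ can increase only inside this window, and $|r(t)|\le\Lambda^2|r(0)|$. By (6), $|X(t)|\le B\Lambda^2|X(0)|$. The family is always LS.

Since $v$ stays bounded, $X\to0$ exactly when $r\to0$. This happens in each of the following cases:

- $b=0$ or $|r(0)|\le|b|/\Lambda$, by (10);
- $(b,a)\in U$, because then $s\to0$ by (S1), so that eventually $G\ge r^2/2$.

Hence a solution that does not tend to $0$ has $b=1/i$ for some $i$ with $a\in E_i$, and has $|X(0)|>1/(\Lambda i)$.

Conversely, let $a\in E_i$ and $b=1/i$. Take the solution from (S2), with $r(0)=b$. Whenever $r=b$ we have
$$G\le b^2\big((2+B^2)^{D+1}+1-C/2\big)<0.$$
So $r(t)\ge b$ for all $t\ge0$. This solution does not tend to $0$, and it has $|X(0)|\le\sqrt{2+B^2}/i$. Both equivalences follow. ∎

This realizes every $\Pi^0_2$ set as a GAS locus. For AS we need the effective form of a classical fact.

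**Lemma 8.** *For every $\Sigma^0_3$ set $S$ there are uniformly effectively closed sets $E_i$ such that $a\in S$ exactly when $a$ lies in only finitely many $E_i$.*

*Proof.* Write $S=\bigcup_mS_m$ with $S_m=\bigcap_{n\ge1}U_{m,n}$. By taking finite intersections and then finite unions, we may assume that $U_{m,n}$ decreases in $n$ and $S_m$ increases in $m$.

Write $U_{m,n}=\{\phi_{m,n}>0\}$ with uniformly computable functions $\phi_{m,n}:\mathbb R^k\to[0,1]$. For instance, take the sum over $j\ge1$ of $2^{-j}\min(1,\operatorname{dist}(a,\mathbb R^k\setminus V_j))$, where $V_j$ is the box enumerated at step $j$, or is empty. Put $\phi_{m,0}=1$. For $m,n,j\ge1$ define
$$E_{m,n,j}=\Big\{a\notin U_{m,n}:\ \frac1{j+1}\le\phi_{m,n-1}(a)\le\frac1j\Big\}.$$
Fix $m$. A point of $S_m$ lies in none of these sets. Any other point lies in one or two of them, since $n$ must be the first index with $a\notin U_{m,n}$. Finally, $a\in S$ exactly when $a\notin S_m$ for only finitely many $m$. Enumerating the triples $(m,n,j)$ completes the proof. ∎

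### 6.2 Lyapunov stability

Let $\mathbb R^k\setminus S=\bigcup_m\bigcap_nU_{m,n}$, with $U_{m,n}$ decreasing in $n$. Take the counting system for the effectively open set
$$U=\bigcup_{m,n\ge1}\Big\{(\delta,\varepsilon,a):\ \frac1n<\delta<\varepsilon<\frac1m,\ a\in U_{m,n}\Big\}.$$
With $v=(w,\delta,\varepsilon)$, lift to $\mathbb R^{19}$ the system
$$\dot w=(1+\delta^2+\varepsilon^2)W,\qquad\dot\delta=\dot\varepsilon=0,\qquad\dot r=\gamma\,r(r-\delta)(\varepsilon-r).$$
Points with $r=0$ are equilibria. On any other orbit, after a constant rescaling of time, $w$ solves the counting system and $r(t)=\Phi_{\Gamma(t)}(r(0))$. Here $\Phi$ is the flow of the scalar field
$$\vartheta(r)=\frac{r(r-\delta)(\varepsilon-r)}{1+\delta^2+\varepsilon^2}.$$
For all real $\delta,\varepsilon$ and $|r|\le1$ we have $|\vartheta(r)|\le2|r|$.

**Suppose $a\notin S$.** Choose $m$ with $a\in\bigcap_nU_{m,n}$, and put $\varepsilon=1/(2m)$. For every $\delta\in(0,\varepsilon/2)$ we have $(\delta,\varepsilon,a)\in U$. Take the solution from (C3), with $r(0)=2\delta$. Then $r(t)\to\varepsilon$, while $|X(0)|\le2\delta\sqrt{3+B^2}$. Since $\delta$ is arbitrarily small, the origin is not LS.

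**Suppose $a\in S$.** Given an integer $M\ge1$, choose $n_0$ such that $a\notin U_{m,n}$ whenever $m\le M$ and $n\ge n_0$. Consider a solution with $|X(0)|<\min(e^{-2B},1/n_0)$.

At times when $|\Gamma(t)|\le B$, we have $|r(t)|\le e^{2B}|r(0)|$.

At all other times $\Gamma(t)>B$, by (C1). Then (C2) gives $|w(t)|\le B$ and $(\delta,\varepsilon,a)\in U$. In particular $0<\delta<\varepsilon<1$. The forward flow of $\vartheta$ does not increase $|r|$ unless $\delta<r(0)<\varepsilon$, and in that case $0<r(t)<\varepsilon$. In this last case $\delta<1/n_0$. The indices witnessing membership in $U$ then satisfy $n>n_0$, hence $m>M$, hence $\varepsilon<1/M$.

Combining the cases with (6), we obtain
$$|X(t)|\le\max\Big(Be^{2B}|X(0)|,\ \frac{\sqrt{3+B^2}}{M}\Big).$$
Since $M$ is arbitrary, the origin is LS.

### 6.3 Global exponential stability

Let $\mathbb R^k\setminus S=\bigcap_nU_n$, with $U_n$ decreasing. Take the counting system for $U=\bigcup_n(-n,n)\times U_n$, with $p=(b,a)$. With $v=(w,b,q)$, consider
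$$\dot w=W,\qquad\dot b=0,\qquad\dot q=-\gamma q,\qquad\dot r=\frac{2\gamma\,b^2q^2\,r}{(1+q^2)(1+q^2+b^2)}.$$
Its solutions satisfy
$$q(t)=e^{-\Gamma(t)}q(0),\qquad\frac{r(t)}{r(0)}=\frac{R(q(t))}{R(q(0))},\qquad\text{where }R(q)=1+\frac{b^2}{1+q^2}.$$
Multiply the whole system by the positive denominator and lift it. This gives a field $h_a$ on $\mathbb R^{19}$, homogeneous of degree $2D+1$. Define its *gain* as the supremum of $|X(t)|/|X(0)|$ over all nonzero solutions and all forward times at which they exist.

Let $a\in S$. There is an $n_0$ such that $(b,a)\in U$ implies $|b|<n_0$. If $(b,a)\in U$, then $r(t)/r(0)\le1+n_0^2$. Otherwise $|\Gamma|\le B$, so $r(t)/r(0)\le e^{2B}$. In both cases $\langle v(t)\rangle\le Be^B\langle v(0)\rangle$, by (6) and (C1). The gain is finite.

Let $a\notin S$. Then $(b,a)\in U$ for every $b$. Take the solution from (C3), with $q(0)=b$. Then $R(q(0))\le2$ and $R(q(t))\to1+b^2$. So the gain is at least
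$$\frac{1+b^2}{2}\Big(\frac{1+b^2}{1+B^2+2b^2}\Big)^{1/2}$$
for every $b$, and is infinite.

As in [13], subtract the identity, and put $f_a(X)=h_a(X)-X$. The solutions of $f_a$ are
$$X(t)=e^{-t}Z(\sigma(t)),\qquad\sigma(t)=\frac{1-e^{-2Dt}}{2D},$$
where $Z$ is a solution of $h_a$. Finite gain therefore implies GES.

If the gain is infinite, the symmetry $Z(\sigma)\mapsto\nu Z(\nu^{2D}\sigma)$, $\nu>0$, lets arbitrarily large amplification occur at time $\sigma(1)$. Then $|X(1)|/|X(0)|$ is unbounded, and $f_a$ is not GES.

### 6.4 Exponential stability on the unit ball

Let $S$ be effectively open, and take the stopping system for $U=S$. Put $r_1=1/(1+B)$. Lift the system with $V=W$ and $g=Cs^2(1-r^2/r_1^2)$, and subtract $X$. The resulting field on $\mathbb R^{17}$ equals $-X$ on $\{r=0\}$. Elsewhere it reads
$$\dot w=r^{2D}W,\qquad\dot r=r\big(-1+Cr^{2D}s^2(1-r^2/r_1^2)\big).$$
Choose an integer $C$ with $\frac38C(r_1/2)^{2D}>1$.

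If $a\in S$, then (S1) gives $\int r^{2D}s^2dt\le T(a)$. Hence $|X(t)|\le Be^{CT(a)}e^{-t}|X(0)|$ for every solution, and the field is even GES.

If $a\notin S$, take $w(0)$ from (S2), and $r(0)=r_1/2$. Then $\dot r>0$ at $r=r_1/2$, and $\dot r<0$ at $r=r_1$. This solution stays in the unit ball and away from $0$ forever. So ESB fails.

## 7. Quadratic fields and the main theorems

**Lemma 9.** *Let $f_a$ be a rational polynomial family with no terms of degree below 3 in $x$. There is a rational family of the form (1) with the same LS locus and the same AS locus.*

*Proof.* Let $d\ge3$ bound the degree of $f$ in $x$ and in $a$. Let $\mathcal M$ be the set of monomials $m=a^\beta x^\alpha$ with $2\le|\alpha|\le d$ and $|\beta|\le d$. Introduce one variable $y_m$ for each, and consider the graph
$$\mathcal G_a=\{y_m=m(x,a)\text{ for all }m\in\mathcal M\}.$$
On this graph, $f_a(x)=Ly$ for a constant rational matrix $L$.

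The derivative of $m\in\mathcal M$ along $f_a$ is a combination of monomials of $x$-degree between $4$ and $2d-1$, and of $a$-degree at most $2d$. Each such monomial is a product of two members of $\mathcal M$. So on the graph this derivative equals $Q_m(y)$, for a rational quadratic form $Q_m$ independent of $a$.

For each $m$ define $\pi_m$ as follows.

- If $\beta\ne0$, write $m=a_jm'$ and put $\pi_m=a_jy_{m'}$.
- If $\beta=0$ and $|\alpha|>2$, write $m=x_im'$ and put $\pi_m=x_iy_{m'}$.
- Otherwise put $\pi_m=x^\alpha$.

The system
$$\dot x=Ly,\qquad\dot y_m=Q_m(y)-y_m+\pi_m$$
has the form (1). It leaves $\mathcal G_a$ invariant and restricts to $f_a$ there.

Its linearization at $0$ is block triangular. It vanishes on the $x$-space, and its $y$-block is minus the identity plus a nilpotent matrix. The graph is tangent to the $x$-space, so it is a centre manifold, and all the remaining eigenvalues equal $-1$.

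The reduction principle [8] states that, when the remaining eigenvalues have negative real part, an equilibrium is LS (respectively AS) exactly when it is so on a centre manifold. This proves the lemma. ∎

**Proof of Theorem A.** Statements 3 and 4 each imply statement 1, and Lemma 1 shows that 1 implies 2.

Section 6 realizes every set of each effective class by a rational family in dimension at most 19. Adding equations $\dot x_j=-x_j$ raises the dimension and preserves all five properties. Lemma 9 gives the form (1) for AS and LS. It remains to treat Borel sets and to make $d$ and $N$ independent of $S$. We do both with a universal set.

Let $(V_l)$ list the rational open boxes of $\mathbb R^k$. Let $(U^e_{m,n})_{m,n}$, for $e\ge0$, be the standard enumeration of all uniformly effectively open arrays. Let $J_j\subset(-1,2)$ be a computable finite union of rational open intervals containing exactly those points of the ternary Cantor set whose $j$-th digit is 2. Fix a computable injection $j(m,n,l)$ into the positive integers, and put
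$$\mathcal U_{m,n}=\bigcup_l\big(J_{j(m,n,l)}\times V_l\big)\ \cup\ \bigcup_e\big((e+2,e+3)\times U^e_{m,n}\big)\ \subseteq\ \mathbb R\times\mathbb R^k.$$
These sets are uniformly effectively open. Every array of open subsets of $\mathbb R^k$ is the section of $(\mathcal U_{m,n})$ at some point $a_0$ of the Cantor set. Every effective array is the section at a rational point $a_0=e+\frac52$.

Apply §6, with $k+1$ parameters, to the five sets
$$\mathcal U_{1,1},\qquad\bigcap_n\mathcal U_{1,n}\ \text{ and its complement},\qquad\bigcup_m\bigcap_n\mathcal U_{m,n}\ \text{ and its complement}.$$
Apply Lemma 9 to the last two families. This gives finitely many fixed families, which determine $d$ and $N$. Fixing $a_0$ realizes any set in the relevant Borel class, and fixing a rational $a_0$ realizes any set in the effective class. The form (1) is preserved. ∎

**Proof of Theorem B.** For the upper bounds, apply Lemma 1 with the coefficients of the field as parameters. Its proof is uniform in dimension and degree, and membership of a rational point in an effectively open set is recursively enumerable.

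For hardness, let $E\subseteq\mathbb N$ belong to the relevant arithmetical class. Write $E$ or its complement in terms of uniformly recursively enumerable sets. In those sets, replace each integer $e$ by the interval $(e-\frac12,e+\frac12)$. This gives a set $S\subseteq\mathbb R$ in the same effective class with $S\cap\mathbb N=E$. If $f_a$ is a family given by Theorem A, then $e\mapsto f_e$ is a many-one reduction. Padding as above gives every larger dimension. ∎

**Proof of Corollary C.** We use the strictness of the arithmetical hierarchy.

1. The certified fields form a $\Sigma^0_2$ set. A set that is complete for $\Sigma^0_3$, $\Pi^0_3$ or $\Pi^0_2$ is not $\Sigma^0_2$.

2. Undecidability is part of Theorem B. Suppose there were a computable $d(f)$ such that every rational ESB field has a polynomial $V$ of degree at most $d(f)$, and constants $c_1,c_2,c_3>0$, with
$$c_1|x|^2\le V\le c_2|x|^2,\qquad\nabla V\cdot f\le-c_3|x|^2\qquad\text{for }|x|\le1.$$
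In the family of §6.4, no such $V$ exists when $a\notin S$, because a solution stays in the ball and away from $0$. Tarski's decision procedure would therefore decide $e\in S$ for integers $e$. But $S\cap\mathbb N$ can be the halting set. There is no conflict with the bound in [16], which takes $K$ and $\lambda$ as inputs.

3. Consider the statement that some total computable function $n\mapsto\delta_n\in\mathbb Q_{>0}$ satisfies
$$|x(0)|<\delta_n\ \Longrightarrow\ |x(t)|\le1/n\quad\text{for all }t\ge0\text{ and }n\ge1.$$
It is $\Sigma^0_3$ and implies LS. It cannot hold for all rational LS quadratic fields, since these form a $\Pi^0_3$-complete set.

4. Consider the statement that, for some rational $C,\delta>0$, all solutions with $|x(0)|<\delta$ satisfy $|x(t)|\le C\psi(t)$. It is $\Sigma^0_2$. It gives uniform attraction, and so implies AS. It cannot hold for all rational AS quadratic fields, since these form a $\Sigma^0_3$-complete set. ∎

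## References

[1] A. A. Ahmadi, B. El Khadir, *On algebraic proofs of stability for homogeneous vector fields*, arXiv:1803.01877.

[2] A. A. Ahmadi, B. El Khadir, *A globally asymptotically stable polynomial vector field with rational coefficients and no local polynomial Lyapunov function*, Systems Control Lett. 121 (2018).

[3] A. A. Ahmadi, M. Krstic, P. A. Parrilo, *A globally asymptotically stable polynomial vector field with no polynomial Lyapunov function*, Proc. IEEE CDC (2011), 7579–7580.

[4] V. I. Arnold, *Algebraic unsolvability of the problem of Lyapunov stability and the problem of topological classification of singular points of an analytic system of differential equations*, Funct. Anal. Appl. 4 (1970), 173–180.

[5] V. I. Arnold, *Problems of present day mathematics, XVII*, Proc. Sympos. Pure Math. 28 (1976), 59.

[6] C. H. Bennett, *Logical reversibility of computation*, IBM J. Res. Develop. 17 (1973), 525–532.

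[7] V. D. Blondel, O. Bournez, P. Koiran, J. N. Tsitsiklis, *The stability of saturated linear dynamical systems is undecidable*, J. Comput. System Sci. 62 (2001), 442–462.

[8] J. Carr, *Applications of Centre Manifold Theory*, Springer, 1981, Chapters 1–2.

[9] D. S. Graça, N. Zhong, J. Buescu, *Computability, noncomputability and undecidability of maximal intervals of IVPs*, Trans. Amer. Math. Soc. 361 (2009), 2913–2927.

[10] P. K. Hooper, *The undecidability of the Turing machine immortality problem*, J. Symbolic Logic 31 (1966), 219–234.

[11] Yu. S. Ilyashenko, *Analytic unsolvability of the stability problem and the problem of topological classification of the singular points of analytic systems of differential equations*, Mat. Sb. 99 (1976).

[12] A. Katok, B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems*, Cambridge University Press, 1995.

[13] M. Korda, *Lyapunov stability of polynomial vector fields is undecidable*, arXiv:2609.22058.

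[14] J. Liu, M. Fitzsimmons, *A globally asymptotically stable planar homogeneous polynomial vector field with no polynomial Lyapunov function*, arXiv:2607.16171.

[15] C. Moore, *Unpredictability and undecidability in dynamical systems*, Phys. Rev. Lett. 64 (1990), 2354–2357.

[16] M. M. Peet, A. Papachristodoulou, *A converse sum of squares Lyapunov result with a degree bound*, IEEE Trans. Automat. Control 57 (2012), 2281–2293; arXiv:1201.2619.

[17] I. O. Shevchenko, J. Liu, X. Liu, *Global asymptotic stability of homogeneous polynomial vector fields is undecidable*, arXiv:2610.12434.

[18] A. Tarski, *A Decision Method for Elementary Algebra and Geometry*, University of California Press, 1951.

[19] Y. Zhao, T. Zhao, T. Gan, *Limits of polynomial converse Lyapunov theory: global nonexistence and exponential degree complexity*, arXiv:2612.03890.
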